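# A three-letter proof of infinite growth in Post's tag system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurilenko proved that the tag system $\{N=3,\ P(0)=00,\ P(1)=1101\}$ has strings $a,b,c$ for which $a^nbc^m$ always evolves to $a^{n+1}bc^{m+1}$. His proof ends in a computer verification. We give a shorter proof that needs no program. On pairs of the blocks $00$ and $1101$, the system acts by a $3\times3$ table. Two rows of this table remove the dependence on $n$ and $m$. What remains is a calculation on one word, a recoding of Kurilenko's, which is printed in full.

## 1. Introduction

A step of Post's tag system [3] applies to any binary string of length at least 3. It appends $P(0)=00$ or $P(1)=1101$, according to the first symbol, and deletes three symbols from the front. One string *evolves* to another if a positive number of steps leads from the first to the second.

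Watanabe [4] studied the periodic strings of this system (see De Mol's survey [1]). Wolfram [5] compressed its states by means of a phase modulo 3, and found no growing string in a very large search. Kurilenko [2] then found one, and we know of no other proof that such a string exists. He develops a calculus of truncated strings and applies it to 14 quadruplets, each consisting of three strings and an index. The longest strings have about 2400 symbols, or 800 blocks. The relations between the quadruplets cover 10444 steps and are checked by a program.

The example used here is Kurilenko's, as is the idea of following it through 13 passes with periodic padding on both sides. Phases occur in both [2] and [5]. Our contribution is a three-letter form of the system, which shortens both parts of the argument.

- The padding becomes a power of the single word $ABC$, which each of the 13 passes leaves unchanged. Only one word has to be followed.
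- The finite check falls to about 3600 table look-ups. They form 208 independent identities, each reading at most 37 letters, and were carried out without a program.

We have not found an essentially smaller example, and the finite check is reduced but not eliminated.

## 2. Main statement

Put
$$A=0000,\qquad B=001101,\qquad C=11011101,$$
and abbreviate $E=ABC$ and $F=ACB$. A *word* is a sequence of the letters $A,B,C$; it also stands for the binary string that it spells. Let $w$ be the following word, with spaces and line breaks ignored:

```
AACABBACCCEEEE BCCBCCAEACEEE AACCBCFCCBBCEEE CBFFFFAABBE
AAABAAEEECBBBBCE BCCBCCBCCBCCAAEEBBE AACAACAACAAAAAFFBCBCCB FBBCEAFFBCBCCB
FFFFCAEEE BCACAFCECBCBCCEEE CCCBFABAEEEBCBBAE CCBBCEBCBBBCEBBABBBBE
CBCEBFECBCCBFABE CEEAEECBCBCBFF BCAEEEEAABAAAAE CBBBACCAAABBACCAACCBFFA
```

As binary strings, $E$ and $w$ both begin with $00$. Define $a,b,c$ by
$$00\,a=E\,00,\qquad 00\,b=w,\qquad c=E^3 .$$
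Thus $a=000011011101110100$, and $c$ has 54 symbols.

**Theorem 1** (Kurilenko). *For all $n,m\ge0$, the string $a^nbc^m$ evolves to $a^{n+1}bc^{m+1}$.*

The strings $a$ and $c$ are those of [2]. The middle string there is $bE$, and the proof below covers that choice too.

## 3. Proof of the main statement

A *phase* is a residue $x\in\{0,1,2\}$ modulo 3. Reading a letter in a given phase produces an output and then changes the phase, as follows ($\varepsilon$ is the empty word).

| | $A$ | $B$ | $C$ | $E=ABC$ | $F=ACB$ |
|---|---|---|---|---|---|
| output in phase 0 | $A$ | $B$ | $C$ | $F$ | $ABB$ |
| output in phase 1 | $A$ | $A$ | $BC$ | $E$ | $ACA$ |
| output in phase 2 | $\varepsilon$ | $C$ | $B$ | $E$ | $BCC$ |
| change of phase | $-1$ | $0$ | $+1$ | $0$ | $0$ |

The columns $A,B,C$ are the definition. The other two are obtained by reading three letters in turn. For instance, $ABC$ gives $A\cdot B\cdot C$ from phase 1 and $\varepsilon\cdot A\cdot BC$ from phase 2.

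For a nonempty word $u$, let $\langle x,u\rangle$ be the binary string obtained from $u$ by deleting its first $x$ symbols and, if $x=1$, appending $00$.

**Lemma 1.** *Suppose that the letter $L\in\{A,B,C\}$, read in phase $x$, gives output $v$ and phase $y$. Then $\langle x,Lu\rangle$ evolves to $\langle y,uv\rangle$ for every nonempty word $u$.*

*Proof.* Number the symbols of $L$ from 0. The tag system reads those in positions $x,x+3,\dots$, namely:

| | $0000$ | $001101$ | $11011101$ |
|---|---|---|---|
| $x=0$ | 00 | 01 | 110 |
| $x=1$ | (0)0 | (0)00 | (0)111 |
| $x=2$ | 0 | 11 | 01 |

The bracketed 0 is not read. It records the string $00=P(0)$ that already follows $u$ when $x=1$.

These steps are possible because $u$ has at least four symbols. They delete the rest of $L$ and the first $(x-|L|)\bmod 3$ symbols of $u$. Since $A,B,C$ have lengths $4,6,8$, this number is $y$.

Afterwards $u$ is followed by the image under $P$ of the entry above. Split that entry into pairs from the left, and use $P(00)=A$, $P(01)=B$, $P(11)=C$. In all nine cases the pairs give $v$. A single 0, giving $00$, is left over exactly when $y=1$. ∎

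Write $(x,u)\Rightarrow(y,v)$ if reading $u$ from left to right, starting in phase $x$, gives total output $v$ and ends in phase $y$. Clearly
$$(x,u)\Rightarrow(y,v)\ \text{ and }\ (y,u')\Rightarrow(z,v')\quad\text{imply}\quad(x,uu')\Rightarrow(z,vv').\tag{1}$$

If $(x,u)\Rightarrow(y,v)$ and $u$ has at least three letters, then $\langle x,u\rangle$ evolves to $\langle y,v\rangle$. To see this, apply Lemma 1 to each letter of $u$ in turn. The word behind the current letter is never empty, because two consecutive letters cannot both have empty output.

**Lemma 2.** *There are words $w_1,\dots,w_{14}$, each with at least three letters, such that $w_1=w$, $w_{14}=EwE^3$ and $(x_i,w_i)\Rightarrow(x_{i+1},w_{i+1})$ for $1\le i\le13$, where*
$$(x_1,\dots,x_{14})=(2,1,2,2,1,2,1,2,1,1,1,1,2,2).$$

*Proof.* Row $i$ of Appendix A shows $w_i$, cut into 16 pieces. For $i\le13$, reading a piece from the phase on its left outputs the piece below it and ends in the phase on its right. The row begins with $x_i$ and ends with $x_{i+1}$, so (1) gives the required relation. Rows 1 and 14 spell $w$ and $EwE^3$. ∎

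*Proof of Theorem 1.* None of the phases $x_i$ is 0, so the rule table gives $(x_i,E)\Rightarrow(x_i,E)$ for every $i$. By (1) and Lemma 2,
$$(x_i,E^pw_iE^q)\Rightarrow(x_{i+1},E^pw_{i+1}E^q)\qquad(p,q\ge0,\ 1\le i\le 13).$$
Hence $\langle2,E^pwE^q\rangle$ evolves to $\langle2,E^{p+1}wE^{q+3}\rangle$.

Since $E^pw=E^p\,00\,b=00\,a^pb$, this says that $a^pbE^q$ evolves to $a^{p+1}bE^{q+3}$. Take $p=n$ and $q=3m$. Taking $q=3m+1$ instead gives the statement with $bE$ in place of $b$. ∎

## 4. Notion of paired blocks

This section explains where the three letters come from; the proof does not use it.

Consider any string made of the blocks $00$ and $1101$, and let $x$ be the number of symbols of the front block that have already been deleted. Processing that block appends a string and changes $x$ as shown below. Up to the naming of the phases, this is the compressed rule of [5].

| | block $00$ | block $1101$ |
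|---|---|---|
| $x=0$ | $00$, then $x=1$ | $1101\,1101$, then $x=2$ |
| $x=1$ | $00$, then $x=2$ | $1101$, then $x=0$ |
| $x=2$ | $\varepsilon$, then $x=0$ | $00$, then $x=1$ |

Every move into phase 1 appends $00$. The next move appends exactly one block and leaves phase 1, so the two moves together append $A$ or $B$. All other moves append $C$ or nothing. Thus, apart from at most one block at each end, the appended text is always a word in $A,B,C$. The pairing belongs to the tag system itself and does not depend on the example.

## Appendix A. The words $w_1,\dots,w_{14}$

Each row continues through all four parts. Row numbers stand before the bar, and all other digits are phases. The last phase of one part is repeated as the first phase of the next. Within an output, $ABC$ is written as $E$ and $ACB$ as $F$.

For example, the first piece of row 1 is read as follows.

```
letter   A A C A B B A C C C  E E E E
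phase    2 1 0 1 0 0 0 2 0 1  2 2 2 2     final phase 2
output   - A C A B B A B C BC E E E E  =  ACABBEBCEEEE
```

**Part I**

```
 1| 2 AACABBACCCEEEE        2 BCCBCCAEACEEE         2 AACCBCFCCBBCEEE          0 CBFFFFAABBE         2
 2| 1 ACABBEBCEEEE          1 CBCEBAEBCEEE          0 FCCBABBCBCCCBFFF         2 CAACAACAACAACAAACCE 1
 3| 2 ACABBFBCEEEE          2 BCCBFBAECBFFF         1 ABBCBCCAECBCBCCBCCBCCBCC 0 BEACAABEAEE         0
 4| 2 BCAAACAEEEEE          0 CBCAACAAAFCAACAACAACA 1 ABBCEBAEBBCEBBCBCCBCEB   2 BFABAAEAFF          1
 5| 1 CBAACAFFFFF           0 CEACAAACEACAABE       0 ABBCEAAFBBCEAECBCEEC     1 CBCCAAAEACAACA      2
 6| 2 BCCACAABBABBABBABBABB 1 CEACAEEBCABF          1 ACCBFAACAAEEEBCCBFFC     2 BCCBCAAEACAABA      0
 7| 1 CBCACAACCAAABBACCAA   2 BCEBCEEEAACA          2 FCCBCCACAAEEECBCAACAACE  1 CBCEAFABAAA         1
 8| 2 BCCBABEBAABBEAA       2 CBFBCEEEAABA          1 BCCBCEBABAEEEBCCBEACE    1 BCCBFECAAA          1
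 9| 1 CBCAABFBAAAEAA        2 BBABBBCEEEAAC         1 EBBCEAABAEEECBCAEACE     0 EBBABBFCAA          1
10| 1 BCCBAAACAAAAEAA       1 CCAAEEEEAC            1 EAEEABAEEEBBCAFABF       0 FBBACCBCCBA         2
11| 1 EBBAACAAAFA           2 BCBAEEEEAC            2 EAFFACEEEAEACAABABB      0 ABBBBEEBBA          1
12| 1 EAAAABAAABBA          2 CBBAEEEEBC            0 EACAACAACEEEAFABAAABB    2 ACCCCEECC           1
13| 2 EAAABAABBA            2 BBBAEEEECB            2 FABEACEEEAABBACAACC      2 BCBCBCEEBC          0
14|   EAACABBA                CCCEEEEBCC              BCCAEACEEEAACCBCFC         CBBCEEECB
```

**Part II**

```
 1| 2 AAABAAEEECBBBBCE    2 BCCBCCBCCBCCAAEEBBE            2 AACAACAACAAAAAFFBCBCCB 0 FBBCEAFFBCBCCB      0
 2| 1 AACAFFFCAAAEE       0 CBCEBBCBCCBCAAEECCE            0 ACAABEAAAABBABBBCEBB   0 ABBBBCEAABBABBBCEBB 1
 3| 0 AABECBCCBCCBAAFF    1 CEECCBBCBCCBAEEBCBF            1 ABAAEAAABBACCCBFBB     0 ACCCCBFAAAABBBCEAA  1
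 4| 1 AAEBCCBCEBBAACAACA  2 BCEEBCAECBCAAFFBCAACA          2 ABAEAAAAFCBBABBBB      2 EBCBBABBAAACCCBFA   1
 5| 2 AAECBCEECCACAABA    1 CBFFBCAFCEAABBABBBCAABA        1 AAFAAECBBBACCCC        1 ECBBBACCAEBCCBCC    0
 6| 0 AFCEEEBCACAAC       0 BCCBCCBCCCBECBFAAAABBBCAAC     1 AECAFCAAAFCBC          0 EBCCCCBCBAECBCEB    0
 7| 1 ECBFFFBCACAAB       1 BCBCCBCEBCAEBCCBCCAAAAEAC      2 AFCAABBCAAACECB        0 FBCBCBCECEBCCBFB    0
 8| 1 EBCCBCCBCCBCCCBABAA 1 ECBCEECBAECBCEBAAAEBC          0 ACEABBCAEEBB           2 ABBBCECBFCEEBBABBB  0
 9| 1 EEBBCBCCBCEBCAABA   0 EBCCBFFCAAFCEECAAECB           2 ABFACCBAEECC           0 AAEEBBABBCEEAAABBB  1
10| 2 EEAECBCEECBAAA      1 FBCBCCBCCBCCBAACEEEBAEBCC      2 AACAFCCEEBCB           0 AEEAAABBCEEAAAAA    1
11| 1 EEEBCCBFFCAAA       1 ACAECBCEBBCBCCACEEEAAFBCBC     2 ACAABBCBCEECBB         0 AEEAACCBFFAAA       2
12| 1 EEEEBBABBABBCAA     1 ACAFCEECCBBCBCBCEEEAABBBCE     2 BCABBCEEEBBB           0 AEEFCCBCCBCCAA      0
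13| 0 EEEEAAABBACCBA      0 ACAABBCEEBCBBBCECBFFFAAAEE     2 CBACCBFFFBBB           1 AEEBCCBCEBBCBCA     1
14|   FFFFAABBEAA           ABAAEEECBBBBCEBCCBCCBCCBCCAAEE   BBEAACAACAACAAAA         AFFBCBCCBFBBCE
```

**Part III**

```
 1| 0 FFFFCAEEE              0 BCACAFCECBCBCCEEE                     2 CCCBFABAEEEBCBBAE     0 CCBBCEBCBBBCEBBABBBBE   1
 2| 1 ABBABBABBABBCAFFF      0 BCACAABBCEBCCBBCBCEEE                 1 BCBCCBCCAAFFFBCAAAF   2 CBCCCBFBCAAEECCAAAAE    0
 3| 1 ABBACCAAABBCAABBABBABB 1 BCACAACCBFBCBCCCBBCEEE                1 ECBCEBAACAACAACAEAEC  2 BBCBCBBABBBCAAEEBCAAAF  0
 4| 1 ABBEAAAEABBACCAA       1 EBCFCCBCCCBBCBCBBBCEEE                1 EBCCBFBEACAABAEEBC    1 CCBBCAAABBBCAAEECBAAABB 1
 5| 0 ABBFAAFACCBCBA         1 EEBCCBCEBCAECBBBBCEEE                 0 EEBBABBBFABAAAFFBC    2 BCBBBCAAAAEAFFCAAAAA    1
 6| 0 ACCBCCAABBEEC          2 EEEBBCEEEBCCCCCBFFF                   2 FFBBACCCBCCAAAACAACAE 1 CBBBBCAAAFECBCCBAAA     0
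 7| 0 EEBAAAEEBC             1 EEECCBFFFBCBCBCBCCBCCBCCBCC           2 BCCBCCCCBCBCEBAAABEE  1 BCCCCCBAAABBFCEBBAA     2
 8| 0 FFBAAFFBC              2 EEEBCBBABBABBABBBCECBBCBCCBCEBBCBC    2 CBCEBCBCCBBCEAAAAEE   1 EBCBCBBAABBABBCEAAAA    0
 9| 1 ABBABBBAACAACAE        2 EEECBBBACCAAABBBCEBCCCBBCBCCBFBBCE    0 BBCEECBCAEEAAEE       0 EECBBBAAAABBCEAAA       1
10| 1 ABBACCCACAABAE         2 EEEBBBBEAAAAEECBCBCCCBBCBCCBCCCCBF    1 BBCEEBCCBAEEAFF       2 FFCAAAAAABBCEAA         2
11| 2 ABBEBCBCABAE           1 EEECCCCEAAEEBCCBBCBCBBBCEBBCBCBCAACA  0 AEEECBCAAFFECBCC      2 BCCBCCBAAAABBCEAA       1
12| 0 AAEECBACE              2 EEEBCBCBCEAFFBCBCCCBBCAAEECCBBCEACA   0 AEEEBBCAECBCCEBBCBC   1 CBCEBBAAACCBFA          1
13| 1 AEEBCCBCE              0 EEECBBCEEACAACAECBCBCCCBAEEBCBBBCEACA 2 AEEECCBAEBBCBCECCBBC  1 BCCBFBBAFCCBCC          0
14|   AFFBCBCCBF               FFFCAEEEBCACAFCECBCBCCEEECCCBFABA       EEEBCBBAECCBBCEBCBBBC   EBBABBBBECBCEB
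```

**Part IV**

```
 1| 1 CBCEBFECBCCBFABE         2 CEEAEECBCBCBFF        2 BCAEEEEAABAAAAE     2 CBBBACCAAABBACCAACCBFFA 1
 2| 0 BCCBFBABBFCEBBABBACE     1 BFFAEEBBCECBCCBCC     0 CBAEEEEABAAAE       2 BBBBEAAAAFCFCCBCCBCC    2
 3| 0 BCBCCBCCCAAACEECCAAACE   1 AACAACAAFFBBCEBCCBCEB 1 CAAFFFFACAAE        1 CCCCEAAACEBCCBCEBBCBC   2
 4| 1 BCEBBCBCBAACEEBCBAACE    0 AABEAABBABBBBCEEBBCEA 2 BCAABBABBABBABBABAE 2 BCBCBCEAABFBCBCCBFBBCE  1
 5| 1 EECCBBCAAABFFBCAAABF     2 AAEAACCAAAEEECCBFA    1 CBAAAABBACCAAABAE   1 CBBCEEABABBBCEBBABBBBCE 2
 6| 0 EEBCBBBCAAAACAACAEAFCC   1 AFEBAAFFFCBCCBCC      0 BCCAAAAFCAACE       1 BCCCBFFACAAEECCAAAEE    1
 7| 2 FFBCAAEAEACAFECBC        1 AABBFBAACAACAACECBCEB 1 BCBCAAACEACE        1 EBCAACAACAACAAEEBCAAEE  2
 8| 0 BCCBCCCBAEAFABECEBBC     1 AACCBCCCACAABEEBBCEA  2 ECBAACEACE          2 EEACAABEAFFBCAAEE       1
 9| 1 BCBCCBCBCCEAABBACEBFBBC  0 AEEBCACAACEECCBFA     0 EBBEEBCE            1 EEBCABFECBCCCBAEE       1
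10| 2 ECBCECBCEAACCBCECBCCCCB  0 AEECBABEEEBCAACAA     0 FBBFFBCE            1 EEEAACAEBCCBCBCCEE      1
11| 1 EBBCEBCCBFEBBCEBCCBCBCBB 0 AEEBBACEEECBEA        2 ABBBBABBABBBCE      0 EEEAABAECBCECBCEE       1
12| 1 EAEECBCAACAEAEECBCECBBB  2 AEECCBCEEEBBFA        0 AAAAABBACCCBF       0 FFFAAAFCEEBBCEE         2
13| 0 EAFFCEACAFAEEBBCEBCCCC   0 EEBCBBCEEEAAACAA      1 AAAAAFCBBABB        2 ABBABBABBAAABBCEEAEEE   2
14|   FECBCCBFABECEEAEECBCBCB    FFBCAEEEEAABA           AAAECBBBACC           AAABBACCAACCBFFAEEE
```

## References

1. L. De Mol, *On the boundaries of solvability and unsolvability in tag systems. Theoretical and experimental results*, EPTCS 1 (2009); arXiv:0906.3329.
2. N. V. Kurilenko, *Infinitely growing configurations in Emil Post's tag system problem*, Complex Systems 31(3) (2022), 279–286; arXiv:2105.07529.
3. E. L. Post, *Formal reductions of the general combinatorial decision problem*, American Journal of Mathematics 65 (1943), 197–215.
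4. S. Watanabe, *Periodicity of Post's normal process of tag*, in Mathematical Theory of Automata, Polytechnic Press, 1963.
5. S. Wolfram, *After 100 years, can we finally crack Post's problem of tag? A story of computational irreducibility, and more*, arXiv:2103.06931 (2021).
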